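\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\xs}{X_\Sigma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Deformations of toric varieties]{Deformations of toric varieties:\\ short proofs of Mavlyutov's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavlyutov used Minkowski sum decompositions to embed toric varieties as binomial complete intersections. For a compact simplicial toric variety $X$, he showed that the resulting deformations span $H^1(X,\cT_X)$. We give short, independent proofs of both theorems. For the spanning theorem we invert the Kodaira--Spencer map by translating a path in a half-space. No Euler sequence, vanishing theorem or formula for the cohomology of divisors is needed. For the embedding theorem, a monomial basis replaces the theory of lattice ideals. We also correct a separatedness assertion in the original construction.
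\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

Altmann \cite{al} discovered that a Minkowski sum decomposition of a slice of a cone gives a deformation of the corresponding affine toric variety. Mavlyutov \cite{m} carried this over to fans and obtained two main results. His \emph{embedding theorem} \cite[Theorem~4.8]{m} realizes a toric variety $\xs$ in a larger one by a prime binomial complete intersection ideal in Cox coordinates. Adding a third monomial to the binomials deforms $\xs$. His \emph{spanning theorem} \cite[Theorem~6.8]{m} says that, for compact simplicial $\xs$, the space $H^1(\xs,\cT_{\xs})$ is the direct sum of the Kodaira--Spencer images of certain explicit families of this kind. For Gorenstein terminal $\xs$, these account for all first order deformations.

The known proofs of the spanning theorem have two parts. One part computes $H^1(\xs,\cT_{\xs})$ from the generalized Euler sequence, the vanishing of the higher cohomology of $\mathcal O_{\xs}$, and Demazure's topological description of the cohomology of invariant divisors. This is the method of Ilten \cite{i} in the smooth case, and it is followed in \cite{m} and \cite{ir}. The other part constructs the families. Mavlyutov derives them from the embedding theorem, whose proof uses the results of Fischer and Shapiro \cite{fs} on mixed dominating matrices. For smooth varieties, Ilten and Vollmert \cite{iv} use divisorial fans, while Laface and Melo \cite{lm} use Cox rings and quote the spanning property of their cocycles from \cite{iv}.

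Our proof of the spanning theorem (Theorem~\ref{t:main}) uses neither those cohomological results nor the embedding theorem. It rests on two observations. First, after division by one monomial, the equations of a family are its transition functions. This gives the central fiber, flatness and the Kodaira--Spencer class at once. Second, the parameters of the family attached to a ray $\rho$ can be read off from an arbitrary \v Cech cocycle on the cones containing $\rho$. They are well defined because a path can be pushed into the star of $\rho$ by adding a large multiple of its generator. This inverts the Kodaira--Spencer map.

The embedding theorem (Theorem~\ref{t:emb}) is proved separately. Its equations equate monomials in disjoint sets of variables, and a polynomial ring is free over the subring generated by such monomials. Regularity and primality follow from this. So does flatness of the deformations over the whole parameter space. Flatness is asserted in \cite[Remark~5.1]{m}, and Petracci's detailed account \cite{p} of the affine case treats formal deformations.

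Several ingredients come from earlier work. Deforming by regluing is Mavlyutov's idea \cite{m1}. A footnote in \cite{i} records his remark that it yields a spanning set, and the transition functions below occur in the proof of \cite[Theorem~6.6]{m}. Laface and Melo also eliminate a variable on each chart to compute their cocycle. Writing cocycles as differences of vector fields on the torus is in the spirit of \cite{ir}. The closest precursor of our key Lemma~\ref{l:push} is \cite[Lemma~1.2]{i}, which gives a similar statement in dimension at most three by a planarity argument. The lifting of characters in Theorem~\ref{t:emb} follows \cite{al} and \cite[Section~2]{m}. Freeness over a ring of monomials is used for toric deformations in \cite{acf}, and relations among monomials in disjoint variables are familiar from \cite{hh}.

One point in \cite{m} needs correction. The cones defining the ambient space in the spanning theorem need not form a fan. We therefore glue that space from its affine charts, which gives Mavlyutov's variety whenever the latter exists. The Appendix gives an example and shows that the problem does not arise for projective $\xs$. The proof of the spanning theorem consists of Sections~\ref{s:prelim}, \ref{s:fam} and \ref{s:ks} only.

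\section{Homogeneous coordinates and vector fields on toric varieties.}\label{s:prelim}

In this section we fix notation and describe the \v Cech cocycles of the tangent sheaf.

Let $N$ and $M$ be dual lattices, let $\Sigma$ be a fan in $N_\RR$, and let $v_\tau$ be the primitive generator of a ray $\tau\in\Sigma(1)$. Following Cox \cite{c}, put $S=\CC[x_\tau\mid\tau\in\Sigma(1)]$ and $x^m=\prod_\tau x_\tau^{\la m,v_\tau\ra}$ for $m\in M$. Grade $S$ by $\ZZ^{\Sigma(1)}/M$, so that the $x^m$ are the Laurent monomials of degree zero. Let $S_\sigma$ be obtained by inverting the $x_\tau$ with $\tau\not\subseteq\sigma$. Its degree zero part is the coordinate ring $\CC[\sigma^\vee\cap M]$ of the chart $X_\sigma$. A homogeneous ideal $I$ defines the closed subscheme whose ideal on $X_\sigma$ is the degree zero part of $IS_\sigma$. If the $v_\tau$ do not span $N_\RR$, one adds lattice vectors until they do, and inverts the corresponding variables on every chart.

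Fix $u\in M$. Call a ray $\tau$ \emph{negative} if $a_\tau:=-\la u,v_\tau\ra$ is positive, and for such a ray put
$$F_\tau=\CC v_\tau\ \text{ if } a_\tau=1,\qquad F_\tau=0\ \text{ if } a_\tau\ge2 .$$
The vector fields of weight $u$ on the torus are the derivations
$$x^u\partial_n:\ x^m\longmapsto\la m,n\ra\, x^{m+u},\qquad n\in N_\CC .$$
The following observation goes back to Demazure \cite{d}.

\begin{lem}\label{l:reg}
The field $x^u\partial_n$ is regular on $X_\sigma$ if and only if $n\in F_\tau$ for every negative ray $\tau$ of $\sigma$.
\end{lem}

\begin{proof}
The ring of $X_\sigma$ is the intersection of the rings of its open subsets $X_\tau$, so we may assume $\sigma=\tau$. Then regularity means that $\la m,n\ra=0$ whenever $0\le\la m,v_\tau\ra<a_\tau$. There are no such $m$ if $a_\tau\le0$. They span $\tau^\perp$ if $a_\tau=1$, and they span $M_\RR$ if $a_\tau\ge2$.
\end{proof}

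We compute $H^1(\xs,\cT_{\xs})=\bigoplus_{u}H^1(\xs,\cT_{\xs})_u$ with the affine cover indexed by the maximal cones. A cocycle satisfies $\theta_{\sigma\sigma'}=\theta_{\sigma_0\sigma'}-\theta_{\sigma_0\sigma}$ on the torus, for any fixed $\sigma_0$. So the cocycles of weight $u$ are the collections $\{x^u\partial_{n_{\sigma'}-n_\sigma}\}$, where the vectors $n_\sigma\in N_\CC$ satisfy
\begin{equation}\label{e:cocycle}
n_{\sigma'}-n_\sigma\in F_\tau\quad\text{for every negative ray }\tau\subseteq\sigma\cap\sigma'.
\end{equation}
We write $[n_\sigma]$ for the cohomology class. It is zero if and only if there is one $n\in N_\CC$ such that
\begin{equation}\label{e:cobound}
n_\sigma-n\in F_\tau\quad\text{for every $\sigma$ and every negative ray }\tau\subseteq\sigma .
\end{equation}

\section{Embedding of toric varieties as binomial complete intersections.}\label{s:emb}

In this section $\Sigma$ is an arbitrary fan. We prove the embedding theorem and the flatness of the associated families.

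The data of \cite[Section~4]{m} are as follows. Let $\cQ$ be a nonempty polyhedral complex with $0\notin|\cQ|$, such that each $Q^\sigma=\sigma\cap|\cQ|$ is a cell or is empty. Let
$$Q^\sigma=Q_0^\sigma+\dots+Q_k^\sigma,\qquad\sigma\in\Sigma,$$
be decompositions into rational polyhedra, with $k\ge1$ and with all summands empty if $Q^\sigma$ is empty. Set $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. There are two hypotheses, the second being called \emph{$\Sigma$-separatedness}.
\begin{itemize}
\item[$(*)$] In the induced decomposition of a vertex of $Q^\sigma$, at most one summand lies outside $N$.
\item[(s)] For $\sigma,\sigma'\in\Sigma$ there is $m\in\sigma^\vee\cap(-\sigma')^\vee$ with $\sigma\cap m^\perp=\sigma'\cap m^\perp$ and with the following property. For each $i$, either $\alpha_i=\min\la m,Q_i^\sigma\ra$ exceeds $\beta_i=\max\la m,Q_i^{\sigma'}\ra$, or these two values are attained on the same set.
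\end{itemize}

Let $\tilde N=N\oplus\ZZ^k$, with dual lattice $\tilde M$. Let $e_1,\dots,e_k$ be the standard basis of $\ZZ^k$, and put $e_0=-e_1-\dots-e_k$. Define
\begin{equation}\label{e:cone}
\tilde\sigma=\operatorname{Cone}(\sigma,\ Q_0^\sigma+e_0,\ \dots,\ Q_k^\sigma+e_k).
\end{equation}
This cone is rational polyhedral, since the recession cones of the $Q_i^\sigma$ lie in $\sigma$.

\begin{lem}
The cones $\tilde\sigma$ and their faces form a fan $\tilde\Sigma$.
\end{lem}

\begin{proof}
Take $\sigma,\sigma',m$ as in (s). Then $\sum\alpha_i\ge0\ge\sum\beta_i$. One sum vanishes exactly when the other does, because $Q^\sigma\cap m^\perp=Q^{\sigma'}\cap m^\perp$. So $0$ is in the relative interior of the sum of the intervals $[\beta_i,\alpha_i]\cap\RR$, and we can write $0=\sum c_i$ with $c_i$ in the relative interior of the $i$th interval. Extend $m$ by $e_i\mapsto-c_i$. The extension is nonnegative on $\tilde\sigma$, nonpositive on $\tilde\sigma'$, and has the same zeros on their generating sets (\ref{e:cone}). Hence the two cones meet in a common face. The case $\sigma'=\{0\}$ shows that $\tilde\sigma$ is strongly convex.
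\end{proof}

Let $\tilde S$ be the homogeneous coordinate ring of $X_{\tilde\Sigma}$. If extra vectors are needed to span $\tilde N_\RR$, we take them in $N$. Each ray generator $v_\xi$ of $\tilde\Sigma$ projects in $\ZZ^k$ either to $0$, or to $h_\xi e_i$ for a unique $i$ and a positive integer $h_\xi$. Put
$$P_i=\prod_{v_\xi\mapsto h_\xi e_i}x_\xi^{h_\xi},\qquad I=(P_1-P_0,\dots,P_k-P_0).$$
The monomials $P_0,\dots,P_k$ involve disjoint sets of variables, and $x^{e_i^*}=P_i/P_0$ for the dual basis $e_1^*,\dots,e_k^*$. Thus the $P_i-P_0$ are Mavlyutov's binomials.

\begin{lem}\label{l:linear}
No $P_i$ is constant. There is an index $l$ such that each $P_j$ with $j\ne l$ has a variable with exponent one.
\end{lem}

\begin{proof}
Choose $\sigma$ with $Q^\sigma\ne\emptyset$. The cone $\tilde\sigma$ projects onto $\RR^k$, which gives the first claim. A generic $m$ in the interior of $\sigma^\vee$ is minimal on each $Q_i^\sigma$ at a single point $q_i$. By $(*)$ there is $l$ with $q_j\in N$ for $j\neq l$. Extend $m$ so that it vanishes on the $k$ vectors $q_j+e_j$, $j\ne l$. Its value on $q_l+e_l$ is then $\la m,\sum q_i\ra>0$. So it cuts out the face of $\tilde\sigma$ spanned by those $k$ vectors. They are primitive and linearly independent, hence are ray generators with $h_\xi=1$.
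\end{proof}

\begin{thm}[Embedding theorem]\label{t:emb}
The morphism $\xs\to X_{\tilde\Sigma}$ is a closed embedding of codimension $k$, whose image is the subscheme defined by $I$. The sequence $P_1-P_0,\dots,P_k-P_0$ is regular, and $I$ is a prime ideal containing no monomial.
\end{thm}

\begin{proof}
Every monomial is uniquely a product of powers of the $P_i$ and a monomial divisible by no $P_i$. Therefore
\begin{equation}\label{e:free}
\tilde S\text{ is a free module over the polynomial ring }\CC[P_0,\dots,P_k].
\end{equation}
Hence the sequence is regular, and $\tilde S/I$ is free over $\CC[P_l]$. In particular $\tilde S/I$ embeds in $(\tilde S/I)[P_l^{-1}]$. In this ring all variables of all $P_j$ are invertible, and by Lemma~\ref{l:linear} each relation $P_j=P_l$ just eliminates one variable. What remains is a localized polynomial ring in which every $x_\xi$ is nonzero. This proves the assertions about $I$.

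Now fix $\sigma$ and $m\in\sigma^\vee\cap M$. An extension $\tilde m\in\tilde M$ of $m$ is given by integers $c_i=\la\tilde m,e_i\ra$ with $c_0+\dots+c_k=0$. Call it a \emph{lift} if it lies in $\tilde\sigma^\vee$. This is no condition if $Q^\sigma=\emptyset$, and otherwise it means that
$$c_i\ge-\lfloor\min\la m,Q_i^\sigma\ra\rfloor,\qquad i=0,\dots,k.$$
Since $m$ is minimal on $Q^\sigma$ at a vertex, $(*)$ shows that at most one of these minima is not an integer. So their integer parts add up to $\lfloor\min\la m,Q^\sigma\ra\rfloor\ge0$, and a lift exists. Thus $\CC[\tilde\sigma^\vee\cap\tilde M]\to\CC[\sigma^\vee\cap M]$ is onto. It also follows that $\tilde\sigma\cap N_\RR=\sigma$, so $X_\sigma$ is the full preimage of $X_{\tilde\sigma}$. The morphism is therefore a closed embedding.

The kernel on this chart is spanned by the differences $x^{\tilde m'}-x^{\tilde m}$, where $\tilde m,\tilde m'$ lift the same $m$. We can pass from $\tilde m$ to $\tilde m'$ through lifts, each time raising by one a $c_i$ that is too small and lowering by one a $c_j$ that is too large. Such a step multiplies the monomial by $P_i/P_j$. So the kernel is spanned by the differences of two degree zero monomials of $\tilde S_{\tilde\sigma}$ whose ratio is some $P_i/P_j$. As $P_i$ and $P_j$ share no variable, these are exactly the degree zero elements $\mu(P_i-P_j)$ with $\mu$ a monomial of $\tilde S_{\tilde\sigma}$. They span the degree zero part of $I\tilde S_{\tilde\sigma}$.
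\end{proof}

The families in \cite[Section~5]{m} all have the following form.

\begin{pr}
Let $g\in\tilde S$ be a monomial of the same degree as $P_0$. The subscheme of $X_{\tilde\Sigma}\times\CC^k$ given by $P_i-P_0=\lambda_ig$, $i=1,\dots,k$, is flat over $\CC^k$.
\end{pr}

\begin{proof}
We use the standard slicing criterion \cite[Theorem~22.6]{ma}: if $R$ is a flat finitely generated $\CC[\lambda]$-algebra and $b\in R$ is a nonzerodivisor on each closed fiber, then $R/(b)$ is flat.

By (\ref{e:free}), the ring $R=\tilde S[\lambda,t]/(P_i-P_0-\lambda_it\mid 1\le i\le k)$ is free over $\CC[\lambda,t]$. A closed fiber $R'$ is thus free over $\CC[t]$, with $R'/tR'=\tilde S/I$. Every nonzero element of $R'$ is $t^ar$ with $r\notin tR'$, and $(g-t)r\equiv gr\not\equiv0$ modulo $t$ by Theorem~\ref{t:emb}. So $g-t$ is a nonzerodivisor on $R'$, and $R/(g-t)$ is flat. The coordinate rings of the family are direct summands of localizations of $R/(g-t)$.
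\end{proof}

\section{Deformations of compact simplicial toric varieties by complete intersections.}\label{s:fam}

From now on $\Sigma$ is complete and simplicial. In this section we recall the families in the spanning theorem and solve their equations. From Section~\ref{s:emb} we need only the notation $\tilde N$, $\tilde M$, $e_i$ and (\ref{e:cone}).

Fix $u\in M$. Let $\Gamma$ be the graph whose vertices are the negative rays, two of them being adjacent if they lie in a common cone. Fix a ray $\rho$ with $\la u,v_\rho\ra=-1$, and let $C_0,\dots,C_k$ be the connected components of $\Gamma\setminus\{\rho\}$. The graph $\Gamma$ is the $1$-skeleton of the simplicial complex $\Sigma(u)^c$ of bounded cells of the slice $\la u,\cdot\ra=-1$ of $\Sigma$. So the $C_i$ correspond to the components of $|\Sigma(u)^c|\setminus\{v_\rho\}$ used in \cite{m}. If $\Gamma=\{\rho\}$ there is no family, and we put $\kappa_{u,\rho}=0$ below.

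A cone $\sigma$ has rays in at most one $C_i$. Denote this index by $i(\sigma)$, and put $i(\sigma)=0$ if there is none. In $\tilde N$ set $w_0=v_\rho+e_0$ and $w_j=e_j$ for $j\ge1$, so that $w_0+\dots+w_k=v_\rho$. For $\tau\ne\rho$ set
$$\tilde v_\tau=v_\tau-a_\tau(v_\rho-w_i)\ \text{ if }\tau\in C_i,\qquad \tilde v_\tau=v_\tau\ \text{ if }\tau\notin\Gamma .$$
Mavlyutov decomposes each nonempty slice $Q^\sigma=\{p\in\sigma\mid\la u,p\ra=-1\}$ by the rule
$$Q_i^\sigma+e_i=Q^\sigma-v_\rho+w_i,\qquad Q_j^\sigma+e_j=(\sigma\cap u^\perp)+w_j\quad(j\ne i),$$
where $i=i(\sigma)$. The cone $\tilde\sigma$ of (\ref{e:cone}) is then generated by
\begin{itemize}
\item the $\tilde v_\tau$ for the rays $\tau\ne\rho$ of $\sigma$,
\item the vector $w_i$, if $\rho\subseteq\sigma$,
\item the $w_j$ with $j\ne i$, if $\sigma$ has a negative ray.
\end{itemize}
Let $\pi_i$ be the projection of $\tilde N=N\oplus\bigoplus_{j\ne i}\ZZ w_j$ onto $N$. It takes the vectors in the first two items to the ray generators of $\sigma$. Hence the listed generators are primitive and linearly independent.

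Glue the charts $X_{\tilde\sigma}$, for maximal $\sigma$, along the faces spanned by common generators, and call the resulting scheme $\tilde X_{u,\rho}$. Whenever the cones $\tilde\sigma$ form a fan, this is the toric variety $X_{\tilde\Sigma_{u,\rho}}$ of \cite{m}. It has homogeneous coordinates $x_\tau$ for the $\tilde v_\tau$ and $z_j$ for the $w_j$. Put
$$f_j=\prod_{\tau\in C_j}x_\tau^{a_\tau},\qquad f=f_0\cdots f_k,\qquad g=\prod_{\tau\notin\Gamma}x_\tau^{\la u,v_\tau\ra},$$
so that $x^u=g/(x_\rho f)$ on $\xs$. Mavlyutov's family $\cX_{u,\rho}\subset\tilde X_{u,\rho}\times\CC^k$ is given by
\begin{equation}\label{e:family}
z_jf_j-z_0f_0-\lambda_jg=0,\qquad j=1,\dots,k.
\end{equation}
We set $\lambda_0=0$.

\begin{pr}\label{p:family}
The family $\cX_{u,\rho}\to\CC^k$ is flat with central fiber $\xs$. Its Kodaira--Spencer map is
$$\kappa_{u,\rho}:\CC^k\to H^1(\xs,\cT_{\xs})_u,\qquad \lambda\longmapsto[\lambda_{i(\sigma)}v_\rho].$$
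\end{pr}

\begin{proof}
Put $y_j=z_jf_j/f$. Divided by $f$, the equations (\ref{e:family}) become
\begin{equation}\label{e:glue}
y_j=y_i+(\lambda_j-\lambda_i)\,g/f,\qquad 0\le i,j\le k .
\end{equation}
We show that each $y_i$ is a copy of $x_\rho$ and that these are the transition functions. By the definition of the $\tilde v_\tau$,
$$x^{\tilde m}=\prod_{\tau\ne\rho}x_\tau^{\la\tilde m,v_\tau\ra}\prod_{j=0}^k y_j^{\la\tilde m,w_j\ra},\qquad\tilde m\in\tilde M .$$
So the degree zero Laurent monomials in the $x_\tau$ and a single $y_i$ are those with $\tilde m=m\circ\pi_i$, $m\in M$. They are the monomials $x^m$ with $y_i$ in place of $x_\rho$.

Let $\sigma$ be maximal and $i=i(\sigma)$. For $j\ne i$, the monomial $f_j$ is invertible on the chart of $\tilde\sigma$. Hence the equations just eliminate the variables $z_j$ with $j\neq i$, and $y_i$ can replace the remaining variable $z_i$. If $\sigma$ has a negative ray, the eliminated variables are not inverted, and $z_i$ is inverted exactly when $\rho\not\subseteq\sigma$. Renaming $y_i$ as $x_\rho$ and taking degree zero, we find that this chart of $\cX_{u,\rho}$ is $X_\sigma\times\CC^k$. If $\sigma$ has no negative ray, all $z_j$ are inverted. The chart is then the open subset of $X_\sigma\times\CC^k$ where the regular functions $y_j/y_0=1+\lambda_jx^u$ do not vanish, and it contains $X_\sigma\times\{0\}$. This proves flatness.

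At $\lambda=0$ all $y_j$ equal $x_\rho$, and $z_j=x_\rho f/f_j$. Inverting the variables that do not belong to $\tilde\sigma'$ then amounts to inverting the $x_\tau$ with $\tau\not\subseteq\sigma'$. So the charts $X_\sigma$ are glued by the identity along $X_{\sigma\cap\sigma'}$, and the central fiber is $\xs$.

Finally, let $i=i(\sigma)$ and $j=i(\sigma')$. By (\ref{e:glue}), the function $x^m$ of the chart $\sigma'$ is given in the chart $\sigma$ by
$$x^m\bigl(1+(\lambda_j-\lambda_i)x^u\bigr)^{\la m,v_\rho\ra}.$$
The Kodaira--Spencer cocycle is the part of this substitution that is linear in $\lambda$, namely $x^u\partial_{(\lambda_j-\lambda_i)v_\rho}$.
\end{proof}

\section{The inverse of the Kodaira--Spencer map.}\label{s:ks}

In this section we recover the parameters $\lambda$ from an arbitrary cocycle and deduce the spanning theorem.

Every $p\in N_\RR$ has a unique \emph{expansion} as a positive combination of the ray generators of a cone of $\Sigma$. Let $\Omega=\{p\mid\la u,p\ra<0\}$. For $\tau\in\Gamma$, let $\Omega_\tau$ be the set of $p\in\Omega$ whose expansion involves $v_\tau$. These sets are open cones covering $\Omega$, and $\Omega_\tau$ is star-shaped about $v_\tau$. Two of them meet exactly when their rays are adjacent in $\Gamma$. Since $\Omega$ is convex, $\Gamma$ is connected. Likewise, for $\rho$ and $C_0,\dots,C_k$ as above, the sets $W_i=\bigcup_{\tau\in C_i}\Omega_\tau$ are the connected components of $W=\bigcup_{\tau\in\Gamma\setminus\{\rho\}}\Omega_\tau$.

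\begin{lem}\label{l:push}
Each $W_i\cap\Omega_\rho$ is nonempty and connected.
\end{lem}

\begin{proof}
The translations $p\mapsto p+sv_\rho$, $s\ge0$, map $\Omega_\rho$ into itself. They also map $W$ into itself. Indeed, suppose that $p\in\Omega$ and $p+sv_\rho\notin W$. Then $p+sv_\rho$ has an expansion $tv_\rho+q$, where $q$ involves no negative ray. Since $\la u,p\ra<0$, we have $t>s$. So $(t-s)v_\rho+q$ is the expansion of $p$, and $p\notin W$. By continuity in $s$, the translations map each $W_i$ into itself.

As $\Omega_\rho$ is an open cone containing $v_\rho$, a translation with large $s$ moves any given compact set into $\Omega_\rho$. In particular $W_i\cap\Omega_\rho\ne\emptyset$. Given two points of $W_i\cap\Omega_\rho$, join them by a path in $W_i$ and translate the path into $\Omega_\rho$. Its endpoints stay in $W_i\cap\Omega_\rho$ throughout the motion, so the two points are joined in $W_i\cap\Omega_\rho$.
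\end{proof}

\begin{thm}[Spanning theorem]\label{t:main}
For a compact simplicial toric variety $\xs$, the Kodaira--Spencer maps of the families (\ref{e:family}) are injective, and
$$H^1(\xs,\cT_{\xs})=\bigoplus_{\substack{\rho\in\Sigma(1),\ u\in M\\ \la u,v_\rho\ra=-1}}\operatorname{Im}(\kappa_{u,\rho}).$$
\end{thm}

\begin{proof}
Fix $u$, and let $(n_\sigma)$ satisfy (\ref{e:cocycle}). If $\Gamma$ has at most one vertex, then (\ref{e:cocycle}) implies (\ref{e:cobound}), and both sides vanish in weight $u$. So assume that $\Gamma$ has at least two vertices. Call a maximal cone \emph{large} if it has at least two negative rays. Since $\Gamma$ is connected, every negative ray lies in a large cone. Note that $F_\tau\cap F_{\tau'}=0$ for distinct $\tau,\tau'\in\Gamma$.

Let $a_\rho=1$. The maximal cones through a point of $W_i\cap\Omega_\rho$ share two negative rays, so by (\ref{e:cocycle}) they carry the same vector $n_\sigma$. They also cover a neighborhood of the point. We get a locally constant function on $W_i\cap\Omega_\rho$, which by Lemma~\ref{l:push} takes exactly one value $n_i$. Thus $n_\sigma=n_i$ for every maximal cone containing $\rho$ and a ray of $C_i$. By (\ref{e:cocycle}) we can write $n_i-n_0=\lambda_iv_\rho$, and we define
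$$r_\rho[n_\sigma]=(\lambda_1,\dots,\lambda_k).$$
If (\ref{e:cobound}) holds, then $n_\sigma=n$ for all large cones, and all $\lambda_i$ vanish. So $r_\rho$ is a well defined linear map on $H^1(\xs,\cT_{\xs})_u$.

By Proposition~\ref{p:family}, $r_\rho\circ\kappa_{u,\rho}$ is the identity. If $\rho'\ne\rho$ and $a_{\rho'}=1$, then all cones containing $\rho'$ have the same index $i(\sigma)$ relative to $\rho$. Hence $r_{\rho'}\circ\kappa_{u,\rho}=0$.

It remains to show that a class $[n_\sigma]$ killed by every $r_\rho$ is zero. For each $\tau\in\Gamma$, the large cones containing $\tau$ carry the same vector. This follows from (\ref{e:cocycle}) if $a_\tau\ge2$, and from $r_\tau[n_\sigma]=0$ if $a_\tau=1$. As $\Gamma$ is connected, all large cones carry one vector $n$. If now $\tau$ is a negative ray of any maximal cone $\sigma$, comparison with a large cone containing $\tau$ gives $n_\sigma-n\in F_\tau$. This is (\ref{e:cobound}). Therefore $(r_\rho)_\rho$ is inverse to $\sum_\rho\kappa_{u,\rho}$.
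\end{proof}

The following consequence is stated in \cite{m}. For completeness we include the argument, which is Schlessinger's.

\begin{cor}
If $\xs$ is compact and simplicial with at worst terminal singularities, in particular Gorenstein terminal ones, then the images of the $\kappa_{u,\rho}$ span the space $T^1_{\xs}$ of all first order deformations.
\end{cor}

\begin{proof}
The space $H^1(\xs,\cT_{\xs})$ classifies the locally trivial first order deformations, so it suffices to show $T^1_U=0$ for each maximal chart $U$. For a normal affine variety, $T^1_U$ embeds in $H^1(U_{\rm reg},\cT)$ \cite{s}. A terminal variety is smooth in codimension two \cite[Corollary~5.18]{km}. Here $U=\CC^d/G$ for a finite group $G$ acting freely over $U_{\rm reg}$. Hence $H^1(U_{\rm reg},\cT)=H^1(\CC^d\setminus Z,\mathcal O^{\oplus d})^G$ with $\operatorname{codim}Z\ge3$, and this group is zero.
\end{proof}

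\section{Appendix. Separatedness of the ambient space.}

In \cite[Section~6]{m} it is deduced from Lemma~4.6 of that paper that the cones $\tilde\sigma$ of our Section~\ref{s:fam} always form a fan. Here we show that this can fail, and that it is true for projective varieties. The proofs above do not depend on this question. The Kodaira--Spencer map involves only the first order neighborhood of the central fiber, which is separated because $\xs$ is.

\begin{ex}
In $\ZZ^3$, with coordinates $(s,t,h)$, take the cycle of vectors
$$v_\rho=(1,1,1),\quad v_1=(-1,-1,0),\quad v_2=(0,0,-1),\quad v_3=(0,1,-1).$$
The four cones on consecutive pairs form the graph of a function $s=\eta(t,h)$ with linear pieces $t$, $t$, $0$, $(t+h)/2$. The function $s-\eta$ increases at rate at least $1/2$ along $b_0=(1,0,1)$, and decreases at rate at least $1$ along $b_1=(-1,0,1)$. So joining the four cones to $b_0$ and to $b_1$ gives a complete simplicial fan.

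For $u=(0,0,-1)$, the graph $\Gamma$ is the path $b_0,\rho,b_1$. Take $C_i=\{b_i\}$ and $\sigma_i=\operatorname{Cone}(b_i,v_2,v_3)$. Then $\operatorname{Cone}(b_0-e_1,v_3)$ is a face of $\tilde\sigma_0$, and $\operatorname{Cone}(v_\rho-e_1,v_2)$ is a face of $\tilde\sigma_1$. These faces are distinct, but their relative interiors meet because $b_0+v_3=v_\rho+v_2$. So no fan contains both $\tilde\sigma_0$ and $\tilde\sigma_1$.
\end{ex}

\begin{pr}
If $\xs$ is projective and simplicial, then the cones $\tilde\sigma$ of Section~\ref{s:fam} and their faces form a fan.
\end{pr}

\begin{proof}
Let $\sigma,\sigma'$ be maximal. If $\sigma$ has no negative ray, then $\tilde\sigma=\sigma$. Applying $\pi_{i(\sigma')}$ gives $\tilde\sigma\cap\tilde\sigma'=\sigma\cap\sigma'$, a common face. So assume that both cones have negative rays.

Choose a convex function $\varphi$ with $\varphi(v_\rho)=0$ whose domains of linearity are the maximal cones, and let $m_\sigma$ be its linear pieces. Then $\psi=\varphi-m_\sigma\ge0$ vanishes exactly on $\sigma$. Let $i=i(\sigma)$, and let $\tau\in C_j$ with $j\ne i$. The segment from a vertex of $Q^\sigma$ to $v_\tau/a_\tau\in W_j$ contains a point $p\notin W$. The coefficient of $v_\rho$ in the expansion of $p$ is at least one. Together with convexity, this gives
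$$\psi(v_\rho)\le\psi(p)<\psi(v_\tau)/a_\tau .$$

Define $\tilde\varphi(\tilde v_\tau)=\varphi(v_\tau)$ for all $\tau\ne\rho$, and $\tilde\varphi(w_j)=0$ for all $j$. The function $\tilde\varphi-m_\sigma\circ\pi_i$ takes the value $\psi(v_\tau)-a_\tau\psi(v_\rho)>0$ on the $\tilde v_\tau$ just considered. It takes the value $\psi(v_\tau)$ on the other $\tilde v_\tau$, the value $\psi(v_\rho)$ on $w_i$, and $0$ on the other $w_j$. So it is nonnegative and vanishes exactly on the generators of $\tilde\sigma$. The same holds for $\sigma'$. Hence $m_\sigma\circ\pi_{i(\sigma)}-m_{\sigma'}\circ\pi_{i(\sigma')}$ separates $\tilde\sigma$ from $\tilde\sigma'$ along the face spanned by their common generators.
\end{proof}

\end{document}
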